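\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Bop}{\mathcal B}
\newcommand{\Circ}{\mathcal C}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\title{Tight Bounds for the Chambers of Brillouin Zones in Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bisectors between the origin and the other points of a lattice in $\R^d$ cut space into chambers, and those separated from the origin by exactly $k-1$ bisectors make up the \emph{$k$-th Brillouin zone}. We prove that this zone has $\Theta(k^{d-1})$ chambers, for every lattice in every dimension $d\ge2$. For $\Z^2$, we prove that it has $6k-O(k^{1-\delta})$ chambers, for some $\delta>0$. This answers two questions of Edelsbrunner, Garber, Ghafari, Heiss, Saghafian, and Wintraecken. We also determine the order of the diameter of a typical chamber and, for $\Z^d$ with $d\ge5$, of the largest one.
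\end{abstract}

\section{Introduction}

Given a lattice $\Lambda\subseteq\R^d$, the $k$-th Brillouin zone of $0$ is the set of points for which $0$ is a $k$-th nearest lattice point. All zones have the same volume \cite{Bie}, but with growing $k$ they break up into more and more convex pieces, called \emph{chambers}. We write $\chi_k(\Lambda)$ for their number, whose growth was already considered by Jones \cite{Jon}.

Edelsbrunner, Garber, Ghafari, Heiss, Saghafian, and Wintraecken \cite[Theorems 5.2 and 5.4]{E+} proved that $\chi_k(\Z^2)$ lies between $\Omega(k^{1-\ee})$ and $6k-6$. Reducing to the $k$-set problem, they obtained $O(k^{5/2})$ for $\Z^3$ and $O(k^{d-c_d})$ for $\Z^d$, with a small $c_d>0$. They also bounded the diameter of a chamber by $O(k^{(-1+2^{1-d})/d})$ \cite[Theorem 6.3]{E+}. Their Questions 1a, 1b, and 1c ask whether $\chi_k(\Z^2)=\Omega(k)$, whether $\chi_k(\Z^d)=O(k^{d-1})$, and whether the bound on the diameter is tight. The reduction alone cannot answer Question 1b, because $n$ points can have more than any constant times $n^{d-1}$ halving hyperplanes \cite{Tot}.

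In closely related work, Huxley and \v{Z}uni\'c counted \emph{digital $k$-discs}, which are the translation classes of sets of $k$ points cut out of $\Z^2$ by a disc. They showed that there are $O(k)$ of them \cite{HZ1}, and asymptotically $2k$ on average over short intervals and for almost all $k$ \cite{HZ2}. Our results need no averaging over $k$. We prove that
\begin{itemize}
\item $\chi_k(\Lambda)=\Theta(k^{d-1})$ for every lattice, which answers Questions 1a and 1b (Theorem~\ref{thm:main});
\item $\chi_k(\Z^2)=6k-O(k^{1-\delta})$, and there are $2k+O(k^{1-\delta})$ digital $k$-discs (Theorem~\ref{thm:plane} and Corollary~\ref{cor:discs});
\item most of the volume of the zone lies in chambers of diameter $O(k^{-1+1/d})$, which is optimal (Theorem~\ref{thm:typical});
\item the largest diameter for $\Z^d$ is $\Theta(k^{-1/d})$ if $d\ge5$, and the same up to a logarithm if $d=4$, which answers Question 1c negatively in these dimensions (Theorem~\ref{thm:largest}).
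\end{itemize}
The main idea is that the number of lattice points in a ball solves a wave equation, with the radius as time. Its level sets have slope at most $1$, so the classical energy inequality applies to them. This turns mean-square estimates for balls of a fixed radius into estimates for balls that contain a fixed number of points.

\smallskip\noindent\emph{Outline.}
Section~\ref{sec:2} collects notation and known facts. Section~\ref{sec:3} develops the energy estimate. Sections~\ref{sec:4} and~\ref{sec:5} use it to measure and to count chambers. Section~\ref{sec:6} proves the asymptotic formula in the plane. Section~\ref{sec:7} lists what remains open.

\section{Geometric Background}\label{sec:2}

This section transfers the problem to a torus and states the bound on $k$-sets that we need.

\subsection{Lattices and Distances}

Let $d\ge2$ and scale $\Lambda$ so that $\T=\R^d/\Lambda$ has volume $1$. Write $B(x,t)$ and $S(x,t)$ for the ball and the sphere with center $x$ and radius $t$, and $\nu_d$ for the volume of the unit ball. Set
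\[
R=(k/\nu_d)^{1/d},\qquad V=R^{d-1},
\]
so that $V^d$ is a constant times $k^{d-1}$. We write $X\lesssim Y$ for $X=O(Y)$ and $X\asymp Y$ for $X=\Theta(Y)$. Constants may depend on $\Lambda$ and on $\ee$, and $k$ is assumed large in terms of both.

Let $f_j(x)$ be the $j$-th smallest distance from $x$ to a point of $\Lambda$. This is a $1$-Lipschitz function on $\T$. Comparing a ball with the Voronoi cells of the lattice points it contains gives
\begin{equation}\label{eq:width}
|f_j(x)-(j/\nu_d)^{1/d}|\le\text{covering radius of }\Lambda .
\end{equation}

\subsection{Regions and Chambers}

For $a\in\Lambda$ and a set $Q$ of $k-1$ other lattice points, consider the points $x$ with $|x-q|<|x-a|<|x-b|$ for all $q\in Q$ and all $b\in\Lambda\setminus(Q\cup\{a\})$. If this set is non-empty, its closure is a convex polytope, which we call a \emph{region} with \emph{owner} $a$. The regions form the \emph{order-$k$ Brillouin tessellation}, and the chambers of the $k$-th zone are the regions owned by $0$. Every region is a lattice translate of exactly one chamber, so the $\chi_k$ chambers tile $\T$.

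For $b\in\Lambda$, the affine function $|x-b|^2-|x|^2$ does not change sign on a chamber. Hence, if $v$ is a unit vector and a chamber contains both points $x\pm\ell v$, then $f_k(x)=|x|$ and
\begin{equation}\label{eq:segment}
2\ell\,|\langle b,v\rangle|\le\bigl|\,|x-b|^2-|x|^2\bigr|\qquad\text{for all }b\in\Lambda .
\end{equation}

\subsection{Separable Subsets}

A \emph{$j$-set} of a finite set is a subset of size $j$ that a hyperplane strictly separates from the rest. Since $j$-sets survive small perturbations, the following result needs no general position assumption.

\begin{proposition}[\#Separable Subsets \cite{ABFK,ZV}]\label{prop:ksets}
There is $0<c_d<1$ such that $n$ points in $\R^d$ have $O(n^{d-c_d})$ $j$-sets, uniformly in $j$.
\end{proposition}

\section{Energy and Spacing}\label{sec:3}

We show that for most centers $x$, the lattice points near the sphere $S(x,f_k(x))$ are evenly spread, both in direction and in distance.

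\subsection{An Energy Inequality}

For a smooth real function $w$ on $\T$, define
\[
\Bop w(x,t)=\int_{B(x,t)}w(y)\,dy,\qquad M_i(x,t)=\int_{B(x,t)}(y_i-x_i)\,w(y)\,dy .
\]
Abbreviate $S=S(x,t)$, let $n$ be its outer unit normal, and let $\nabla$ and $\Delta$ act on $x$. For $u=\Bop w$ we have
\begin{align}
u_t&=\int_Sw,&\partial_iu&=\int_Sn_iw,&u_{tt}-\Delta u&=\tfrac{d-1}{t}\,u_t,\label{eq:wave1}\\
\partial_tM_i&=t\int_Sn_iw,&\partial_jM_i&=t\int_Sn_in_jw-\delta_{ij}u,&\partial_t^2M_i-\Delta M_i&=\tfrac{d+1}{t}\,\partial_tM_i.\label{eq:wave2}
\end{align}
The last column contains instances of the Euler--Poisson--Darboux equation \cite{Joh}. To verify them, use $\Delta u=\int_S\partial_nw$, $\Delta M_i=\int_Sn_i(t\,\partial_nw-w)$, and $\partial_t\int_S\psi(n)w=\int_S\psi(n)(\partial_nw+\frac{d-1}{t}w)$.

Assume now that $w$ has mean zero, and set $\|w\|_*^2=\sum_{\xi\ne0}|\hat w(\xi)|^2|\xi|^{1-d}$, in which $\xi$ runs over the dual lattice. The Fourier transform of a fixed smooth density $\psi$ on the unit sphere is $O(|\xi|^{(1-d)/2})$ \cite[Chapter VIII]{Ste}. As in Kendall's work on randomly placed ovals \cite{Ken}, Parseval's identity gives
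\begin{equation}\label{eq:parseval}
\int_\T\Bigl|\int_{S(x,t)}\psi(n)\,w\Bigr|^2dx\lesssim V\|w\|_*^2\qquad\text{for }R/2\le t\le2R .
\end{equation}
The next lemma allows the radius to depend on $x$.

\begin{lemma}[Flux]\label{lem:flux}
Let $w$ have mean zero, let $u$ be $\Bop w$ or $M_i/R$, and let $g\colon\T\to[R/2,2R]$ be smooth with $|\nabla g|\le1$. Set
\[
F(x)=\bigl|\nabla[u(x,g(x))]\bigr|^2+\bigl(1-|\nabla g(x)|^2\bigr)\,u_t(x,g(x))^2
\]
and $G=\{x\in\T:|\nabla g(x)|\le\frac12\}$. Then
\[
\int_G\bigl(u_t^2+|\nabla u|^2\bigr)(x,g(x))\,dx\le2\int_\T F\lesssim V\|w\|_*^2 .
\]
\end{lemma}

\begin{proof}
Put $E=u_t^2+|\nabla u|^2$. Expanding the square gives $F=E+2u_t\langle\nabla u,\nabla g\rangle$, so $F\ge E/2$ on $G$. Since $F\ge0$ everywhere, the first inequality follows.

By \eqref{eq:wave1}--\eqref{eq:parseval}, we have $\int_\T E(x,t)\,dx\lesssim V\|w\|_*^2$ for each $t\in[R/2,2R]$. Here the term $\delta_{ij}\Bop w$ in \eqref{eq:wave2} is handled by the Poincar\'e inequality. The wave equations give $\partial_tE-2\operatorname{div}(u_t\nabla u)=2(d\pm1)u_t^2/t$. Applying the divergence theorem to the set $R/2\le t\le g(x)$, we get
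\[
\int_\T F=\int_\T E(x,R/2)\,dx+2(d\pm1)\int_\T\int_{R/2}^{g(x)}\frac{u_t^2}{t}\,dt\,dx\lesssim V\|w\|_*^2 .\qedhere
\]
\end{proof}

\subsection{Smoothed Levels}\label{sec:3.2}

Fix a smooth $\phi\ge0$ with integral $1$ and support in the unit ball. For $0<h\le1$, set
\[
\varrho_h(y)=h^{-d}\sum_{a\in\Lambda}\phi\Bigl(\frac{y-a}{h}\Bigr),\qquad N_h=\Bop\varrho_h .
\]
The Fourier coefficients of $\varrho_h$ are $\hat\phi(h\xi)$, so $\varrho_h-1$ has mean zero and $\|\varrho_h-1\|_*^2\lesssim1/h$.

Call a non-integer $\kappa\in[k/2,2k]$ \emph{regular} if it is a regular value of $N_h$. By Sard's theorem, almost every $\kappa$ is regular. Since $\varrho_h\ge0$, \eqref{eq:wave1} implies $|\nabla N_h|\le\partial_tN_h$. For regular $\kappa$, the set $\{N_h=\kappa\}$ is therefore the graph of a smooth function $g=g_{h,\kappa}$ with $|\nabla g|\le1$. Writing $j=\lceil\kappa\rceil$, we have $N_h(x,t)\le j-1$ for $t<f_j(x)-h$ and $N_h(x,t)\ge j$ for $t>f_j(x)+h$. Hence
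\begin{equation}\label{eq:close}
|g_{h,\kappa}-f_{\lceil\kappa\rceil}|\le h .
\end{equation}
By \eqref{eq:width}, the values of $g$ lie in $[R/2,2R]$, so Lemma~\ref{lem:flux} applies.

\begin{lemma}[Equidistribution]\label{lem:equi}
Let $g=g_{h,\kappa}$ with $\kappa$ regular, and let $\ee>0$. Every $x\in\T$ outside a set of volume $O(1/(hV))$ belongs to $G$ and satisfies
\begin{equation}\label{eq:equi}
\Bigl|\int_{S(x,g(x))}\psi(n)\,(\varrho_h-1)\Bigr|\le\ee V\qquad\text{for all }\psi\in\{1,\,n_i,\,n_in_j\}.
\end{equation}
\end{lemma}

\begin{proof}
Take $w=\varrho_h-1$ and $u=\Bop w$. Then $u(x,g(x))=\kappa-\nu_dg(x)^d$, so
\[
F\ge(d\nu_dg^{d-1})^2\,|\nabla g|^2 .
\]
Outside $G$ this is $\gtrsim V^2$, while $\int F\lesssim V/h$. Thus $\vol(\T\setminus G)\lesssim1/(hV)$.

By \eqref{eq:wave1} and \eqref{eq:wave2}, the integrals in \eqref{eq:equi} are the values of $u_t$, $\partial_iu$, and $(\partial_jM_i+\delta_{ij}u)/g$ at $(x,g(x))$. By \eqref{eq:width} and \eqref{eq:close}, we have $|u|/g=O(V/R)$, which is less than $\ee V/2$. The square of each other term has integral $O(V/h)$ over $G$, by Lemma~\ref{lem:flux}. Chebyshev's inequality completes the proof.
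\end{proof}

\begin{lemma}[Spacing]\label{lem:spacing}
There is a constant $c>0$ such that for every integer $1\le m\le V$ and $j\in\{k-m,k\}$,
\[
\vol\{x\in\T:f_{j+m}(x)-f_j(x)\le cm/V\}\lesssim1/m .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:equi} with $\ee=1$, there is a constant $C\ge1$ such that for all $h$ and all regular $\kappa$, the set $A_\kappa=\{x:\partial_tN_h(x,g_{h,\kappa}(x))>CV\}$ has volume $O(1/(hV))$. Take $c=1/(6C)$ and $h=cm/V$.

Suppose $f_{j+m}(x)-f_j(x)\le h$. By \eqref{eq:close}, the numbers $g_{h,\kappa}(x)$ with $j<\kappa<j+m$ lie in an interval of length $3h$. The function $N_h(x,\cdot)$ maps the part of this interval on which its derivative is at most $CV$ to a set of measure at most $3hCV=m/2$. So $x\in A_\kappa$ for at least half of all $\kappa\in(j,j+m)$. The claim follows by integrating $\vol(A_\kappa)\lesssim1/m$ over $\kappa$.
\end{proof}

\section{Size of a Chamber}\label{sec:4}

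By \eqref{eq:segment}, a long chamber forces the lattice points near a certain sphere to lie near a hyperplane. We use this first for typical chambers and then for all chambers.

\subsection{Typical Chambers}

\begin{theorem}[Typical Size for Lattices]\label{thm:typical}
For $0<D\le1$, the chambers of diameter at least $D$ in the $k$-th Brillouin zone of $0\in\Lambda$ have total volume $O(k^{-1+1/d}/D)$.
\end{theorem}

\begin{proof}
Let $\ee>0$ be a small constant, $h=\ee D$, and $g=g_{h,\kappa}$ for a regular $\kappa\in(k-1,k)$. A chamber $P$ of diameter at least $D$ contains two points $z\pm\frac D2v$ with $|v|=1$. The subset $P'=\frac12(z+P)$ has volume $2^{-d}\vol(P)$, and $x\pm\frac D4v\in P$ for every $x\in P'$. By Lemma~\ref{lem:equi}, it suffices to show that no $x\in P'$ satisfies \eqref{eq:equi}.

Let $y=x+g(x)n$ be a point of $S=S(x,g(x))$ with $\varrho_h(y)\ne0$. There is $b\in\Lambda$ with $|y-b|\le h$, and $|x-b|$ differs from $f_k(x)=|x|$ by at most $2h$. So \eqref{eq:segment} gives $|\langle b,v\rangle|\lesssim\ee R$, and hence $|\langle y,v\rangle|\lesssim\ee R$. Here and in the next display, the constants do not depend on $\ee$. With $s=\langle x,v\rangle/g(x)\in[-2,2]$, this reads $|\langle n,v\rangle+s|\lesssim\ee$. If \eqref{eq:equi} held, we would get
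\[
\nu_dg(x)^{d-1}\le\int_S(\langle n,v\rangle+s)^2\le\int_S(\langle n,v\rangle+s)^2\varrho_h+O(\ee V)=O(\ee V),
\]
which is false for small $\ee$.
\end{proof}

\subsection{Largest Chambers for Integer Lattices}

For the worst case we sharpen \cite[Lemma 6.1]{E+} with a standard form of the Davenport--Heilbronn method \cite{DH}. This subsection is not used later.

\begin{lemma}[Integer Points in Thin Caps]\label{lem:cap}
Let $d\ge4$, $x\in\R^d$, $|v|=1$, and let $\rho$ be large. There is $b\in\Z^d$ with $\langle b-x,v\rangle\ge\rho/2$ for which $|b-x|^2-\rho^2$ is $O(1)$ if $d\ge5$, and $O(\log\rho)$ if $d=4$.
\end{lemma}

\begin{proof}
Set $H=H_0$ if $d\ge5$ and $H=H_0\log\rho$ if $d=4$, for a large constant $H_0$. The implied constants below do not depend on $H_0$. Fix a smooth $\omega\ge0$ with $\omega(0)>0$ and support in $|s|\le1/(2\sqrt d)$. Then $\langle y,v\rangle\ge\rho/2$ on the support of $W(y)=\prod_i\omega(y_i/\rho-v_i)$. Fix a real Schwartz function $\psi_0\ne0$ with $\hat\psi_0$ supported in $[-\frac12,\frac12]$, and choose $A$ so that $\psi(s)=(A^2-s^2)\psi_0(s)^2$ has positive integral. Since $\psi\le0$ outside $[-A,A]$, it suffices to prove the positivity of
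\[
\sum_{b\in\Z^d}W(b-x)\,\psi\Bigl(\frac{|b-x|^2-\rho^2}{H}\Bigr)=H\int_{|\alpha|\le1/H}\hat\psi(H\alpha)\,e(-\alpha\rho^2)\prod_{i=1}^dS_i(\alpha)\,d\alpha,
\]
in which $e(s)=\exp(2\pi\mathrm i s)$ and $S_i(\alpha)=\sum_{y\in\Z-x_i}\omega(y/\rho-v_i)\,e(\alpha y^2)$.

Let $I_i(\alpha)$ be the corresponding integral over $y\in\R$. Replacing each $S_i$ by $I_i$ yields the main term $\int W(y)\psi((|y|^2-\rho^2)/H)\,dy$, and polar coordinates show that it is $\gtrsim H\rho^{d-2}$ for large $\rho$. For $|\alpha|\le1/(8\rho)$, the derivative of $\alpha y^2$ is at most $\frac12$ in absolute value on the support, so Poisson summation and integration by parts give $S_i=I_i+O(\rho^{-d})$. Since $I_i=O(|\alpha|^{-1/2})$, the remaining $\alpha$ contribute $O(H\rho^{d/2-1})$ to the main term.

To estimate $S_i$ for these $\alpha$, write $2\alpha=p/q+\beta$ with $\gcd(p,q)=1$, $1\le q\le2\rho$, and $|\beta|\le1/(2q\rho)$. Squaring and applying Poisson summation gives
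\[
|S_i(\alpha)|^2\lesssim\rho\sum_{|l|\le\rho}\bigl(1+\rho\operatorname{dist}(2l\alpha,\Z)\bigr)^{-2}\lesssim\frac1q\min\{\rho^2,1/|\beta|\}.
\]
Indeed, for $q\nmid l$ the distance is at least half that of $lp/q$ from $\Z$, so these terms sum to $O(1)$, and for $q\mid l$ it equals $|l\beta|$. If $p=0$, then $|\beta|>1/(4\rho)$, and the contribution is again $O(H\rho^{d/2-1})$. Otherwise $1\le|p|\le4q/H$, and each fraction contributes $O(Hq^{-d/2}\rho^{d-2})$. The total error is thus
\[
O\Bigl(H\rho^{d/2-1}+\rho^{d-2}\sum_{q\le2\rho}q^{1-d/2}\Bigr),
\]
which is smaller than the main term if $H_0$ and $\rho$ are large.
\end{proof}

\begin{theorem}[Maximum Size for Integer Lattices]\label{thm:largest}
The maximum diameter of a chamber in the $k$-th Brillouin zone of $0\in\Z^d$ is $\Omega(k^{-1/d})$ for $d\ge2$. It is $O(k^{-1/d})$ for $d\ge5$ and $O(k^{-1/4}\log k)$ for $d=4$.
\end{theorem}

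\begin{proof}
Let a chamber contain $x\pm\ell v$, with the sign of the unit vector $v$ chosen so that $\langle x,v\rangle\ge0$. Lemma~\ref{lem:cap} with $\rho=|x|\asymp R$ provides a point $b$ with $\langle b,v\rangle\ge\rho/2$, and \eqref{eq:segment} gives the upper bounds.

For the lower bound, take a unit vector $v$ orthogonal to no non-zero integer vector, and let $0<s<1/(8R)$. For distinct integer points $a,b\in B(0,2R)$, we have
\[
|sv-a|^2-|sv-b|^2=|a|^2-|b|^2-2s\langle v,a-b\rangle .
\]
The last term is non-zero and less than $1$ in absolute value, so the sign does not depend on $s$. Hence all points $sv$ lie in the same region.
\end{proof}

\section{Number of Chambers}\label{sec:5}

For the upper bound, we subdivide the torus until few lattice points compete for rank $k$, and then apply the inversion of \cite[Section 5.2]{E+} to these points only. Localizing $k$-set bounds is a known technique; see e.g.\ \cite{AACS}. Here Lemma~\ref{lem:spacing} controls where the subdivision stops.

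\subsection{A Local Bound}

Divide a half-open fundamental parallelepiped of $\Lambda$ into $2^{id}$ congruent \emph{cells of level $i$} by halving its sides $i$ times. Let $i_1=\lfloor\log_2V\rfloor$, and call the cells of level $i_1$ \emph{pixels}.

\begin{lemma}[\#Chambers Meeting Few Pixels]\label{lem:local}
For $0<\eta\le1$, a union of at most $\eta V^d$ pixels meets $O(\eta^{c_d/(d+1)}V^d)$ of the chambers in $\T$.
\end{lemma}

\begin{proof}
Let $\delta_i$ be the diameter of a cell of level $i\le i_1$, and set $m_i=\lceil2\delta_iV/c\rceil\asymp2^{i_1-i}$, with $c$ from Lemma~\ref{lem:spacing}. Fix a constant $i_0$ such that $m_{i_0}\le V$. Call a cell of level $i\in[i_0,i_1]$ \emph{good} if it contains a point $x$ with
\[
f_{k+m_i}(x)-f_k(x)>2\delta_i\quad\text{and}\quad f_k(x)-f_{k-m_i}(x)>2\delta_i ,
\]
and \emph{bad} otherwise. By Lemma~\ref{lem:spacing}, the bad cells of level $i$ have total volume $O(1/m_i)$, so there are $O(V^d/m_i^{d+1})$ of them. For $i=i_0$ this is $O(1/V)$, so all cells of level $i_0$ are good.

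Consider a good cell, write $m=m_i$, and rank the lattice points by their distance from $x$. For all $y$ in a neighborhood of the cell, the points of rank at most $k-m$ are at distance less than $f_k(y)$ from $y$, and those of rank at least $k+m$ are at distance greater than $f_k(y)$. A region that meets the cell is therefore determined by its owner $a$, which is one of the $2m-1$ remaining points, and by $m-1$ of the other $2m-2$, which a sphere through $a$ strictly separates from the rest. Inversion with center $a$ turns this subset into an $(m-1)$-set. By Proposition~\ref{prop:ksets}, the cell meets $O(m^{d+1-c_d})$ regions.

For each given pixel, select the smallest good cell that contains it. A selected cell is a pixel or has a bad child. So the number of selected cells of level $i$ is $O(V^d/m_i^{d+1})$, and it is also at most $\eta V^d$. The number of chambers met is thus at most a constant times
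\[
V^d\sum_{i=i_0}^{i_1}\min\{\eta,\,m_i^{-d-1}\}\,m_i^{d+1-c_d}\lesssim\eta^{c_d/(d+1)}V^d,
\]
because the terms decay geometrically on both sides of $m_i\asymp\eta^{-1/(d+1)}$.
\end{proof}

\subsection{Lattices in All Dimensions}

\begin{theorem}[\#Chambers for Lattices]\label{thm:main}
For every lattice $\Lambda\subseteq\R^d$ with $d\ge2$, the $k$-th Brillouin zone of $0$ has $\Theta(k^{d-1})$ chambers.
\end{theorem}

\begin{proof}
The upper bound is Lemma~\ref{lem:local} with $\eta=1$. For the lower bound, apply Theorem~\ref{thm:typical} with $D=C/V$ and a large constant $C$. The chambers of diameter less than $D$ have total volume at least $\frac12$, and each has volume at most $D^d$. So there are at least $V^d/(2C^d)$ of them.
\end{proof}

By the upper bound, the chambers of diameter less than $\theta k^{-1+1/d}$ have total volume $O(\theta^d)$. The exponent in Theorem~\ref{thm:typical} is therefore optimal.

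\section{The Integer Lattice in the Plane}\label{sec:6}

Now let $\Lambda=\Z^2$, so $V=R=\sqrt{k/\pi}$. We show that $\chi_k$ falls short of $6k-6$ only because of circles through four or more integer points, and that few such circles matter for a given $k$.

\subsection{An Exact Formula}

Consider, up to integer translations, the circles that pass through $m\ge3$ integer points, and write $p$ for the number of integer points strictly inside. Let $\Circ_k$ be the set of those with $p+2\le k\le p+m-1$. Such a circle with center $x$ has radius $f_k(x)\in[R-1,R+1]$. The following identity adapts the count of Lee \cite{Lee} to degenerate position.

\begin{lemma}[Deficit]\label{lem:deficit}
For every $k\ge2$, we have $\chi_k=\sum_{\Circ_k}m$ and
\[
6k-6-\chi_k=\sum\nolimits_{\Circ_k}\bigl[3(k-1-p)(p+m-k)-m\bigr].
\]
Moreover, the number of circles in $\Circ_k$ with center in a set $U\subseteq\T$ is at most twice the number of chambers that meet $U$.
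\end{lemma}

\begin{proof}
A ray from $0$ meets the zone in the segment between its $(k-1)$-st and $k$-th crossings with bisectors, counted with multiplicity. The interiors of the chambers therefore project radially to disjoint open arcs. These arcs are separated by the finitely many directions in which the two crossings coincide. The points at which they coincide are the centers of the circles through $0$ that represent members of $\Circ_k$, and each member has $m$ such representatives. So $\chi_k=\sum_{\Circ_k}m$. Each of these centers lies in a chamber, and each chamber contains two of them, which proves the last claim.

The vertices of the order-$k$ Brillouin tessellation of $\T$ are the centers of the circles with $p+1\le k\le p+m$. Moving such a center slightly in direction $v$ ranks the $m$ points by their scalar products with $v$. For $1\le j\le m-1$, the first $j$ points are consecutive on the circle, and this set changes $m$ times as $v$ makes a full turn. The changes for $j$ and $j+1$ never coincide, since no three of the points are collinear. The region changes when the set for $j=k-p-1$ or for $j=k-p$ does. So the vertex has degree $2m$ if the circle belongs to $\Circ_k$, and degree $m$ if $k\in\{p+1,p+m\}$. Let $E_k$ be the sum of $m-2$ over the circles of the latter kind. Euler's formula for the torus gives $2\chi_k=\sum_{\Circ_k}(2m-2)+E_k$. Hence $E_1=2$, and $E_k=2\,\#\Circ_k$ for $k\ge2$.

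Set $T_k=\sum_{\Circ_k}(k-1-p)(p+m-k)$. Taking second differences circle by circle gives $T_{k+1}-2T_k+T_{k-1}=E_k-2\,\#\Circ_k=0$ for $k\ge2$. Since $T_1=0$ and $T_2=E_1=2$, we get $T_k=2k-2$, which implies the formula.
\end{proof}

\subsection{Exceptional Chords}

We introduce parameters $2\le L\le R^{1/48}$, $h=L^2/R$, and $K=L^4$. The \emph{content} of an integer vector is the greatest common divisor of its coordinates. A \emph{chord} of a circle is the difference of two distinct integer points on it. It is \emph{exceptional} if its length is less than $R/K$ or its content exceeds $K$. To limit how often one chord can occur in $\Circ_k$, we first bound the oscillation of $f_k$.

\begin{lemma}[Oscillation]\label{lem:osc}
There are $O(R^2L^{-2}\log R)$ pixels such that all $x,y\in\R^2$ whose images in $\T$ avoid these pixels satisfy
\[
|f_k(x)^2-R^2|\lesssim L\sqrt R,\qquad|f_k(x)^2-f_k(y)^2|\lesssim L\sqrt{R\,(|x-y|+h)} .
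\]
\end{lemma}

\begin{proof}
Let $g=g_{h,\kappa}$ for a regular $\kappa\in(k-1,k)$. For $h\le r\le1$, put $U_r(x)=\Bop(\varrho_r-1)(x,g(x))$, so that $\pi g^2=\kappa-U_h$. Any smooth $w$ of mean zero equals $\sum_i\partial_iw_i$ with $w_i=\partial_i\Delta^{-1}w$, and then $\Bop w=\sum_i\partial_i\Bop w_i$. So Lemma~\ref{lem:flux} gives
\[
\int_G\Bop w(x,g(x))^2\,dx\lesssim R\sum_{\xi\ne0}|\hat w(\xi)|^2|\xi|^{-3}.
\]
We apply this to $\varrho_h-1$ and to $\varrho_h-\varrho_r$, whose Fourier coefficients are $O(1)$ and $O(\min\{1,r|\xi|\})$, respectively. Together with the bound on $\int F$ for $\varrho_r-1$, this yields
\[
\int_GU_h^2\lesssim R,\qquad\int_G(U_h-U_r)^2\lesssim Rr,\qquad\int_\T|\nabla U_r|^2\lesssim R/r .
\]
Let $\mathcal M_r$ be the Hardy--Littlewood maximal function of $|\nabla U_r|$. We use the maximal theorem, $\int_\T\mathcal M_r^2\lesssim\int_\T|\nabla U_r|^2$ \cite{Ste}, and the pointwise inequality $|U_r(x)-U_r(y)|\lesssim|x-y|(\mathcal M_r(x)+\mathcal M_r(y))$ \cite{Haj}. Let $G'$ consist of the points of $G$ at which
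\[
|U_h|\le L\sqrt R,\qquad|U_h-U_r|\le L\sqrt{Rr},\qquad\mathcal M_r\le L\sqrt{R/r}
\]
for all powers of two $r\in[h,1]$. By Lemma~\ref{lem:equi} and Chebyshev's inequality, $\vol(\T\setminus G')\lesssim L^{-2}\log R$.

On $G'$, both claimed inequalities hold with $g$ in place of $f_k$. The first is immediate, and it implies the second if $|x-y|>1$. Otherwise, compare $U_h$ with $U_r$ for the smallest power of two $r\ge\max\{h,|x-y|\}$. Replacing $g$ by $f_k$ and moving the points by at most $h$ costs $O(Rh)=O(L\sqrt{Rh})$. So the inequalities hold for all points within distance $h$ of $G'$.

In a maximal $h$-separated subset of the other points, the discs of radius $h/2$ are disjoint and miss $G'$. So these points are covered by $O(h^{-2}L^{-2}\log R)$ discs of radius $h$, each of which meets $O(h^2R^2)$ pixels.
\end{proof}

\begin{lemma}[\#Circles with Exceptional Chords]\label{lem:chords}
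The number of circles in $\Circ_k$ that have an exceptional chord is $O(R^{2+\ee}L^{-2c_2/3})$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:local} and~\ref{lem:deficit}, it suffices to cover the centers with $O(R^{2+\ee}L^{-2})$ pixels. We may therefore ignore the centers in the pixels of Lemma~\ref{lem:osc}. After translating a suitable endpoint of the chord to $0$, the other endpoint is an exceptional vector $a$, and the center is
\[
x=\tfrac12a+s\,a^\perp/|a|\quad\text{with }s\ge0\text{ and }f_k(x)^2=\tfrac14|a|^2+s^2 .
\]
Split the values of $s$ into $O(\log R)$ ranges, namely $[0,2\sigma]$ for $\sigma=R^{1/4}$, and $[\sigma,2\sigma]$ for $\sigma=2^iR^{1/4}\le2R$ with $i\ge1$. Fix one range.

First fix $a$ as well, and let $\ell$ be the difference between two values of $s$ that occur. In the first range, $\ell\le2R^{1/4}$. In the others, Lemma~\ref{lem:osc} gives $\sigma\ell\lesssim L\sqrt R$ and $\sigma\ell\lesssim L\sqrt{R(\ell+h)}$. In all cases $\ell\lesssim L^2\min\{R/\sigma^2,R^{1/4}\}$, so the number of pixels needed for $a$ is
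\begin{equation}\label{eq:perchord}
O\bigl(L^2\min\{R^2/\sigma^2,R^{5/4}\}\bigr).
\end{equation}

Next we count the vectors $a$. By Lemma~\ref{lem:osc}, $|a|^2=4R^2+O(Y)$ with $Y=\sigma^2+R^{2/3}$. If $a$ has content $n>K$, then $|a|^2=jn^2$ for an integer $j$. Each $n\le R^{2/3}$ allows $O(1+Y/n^2)$ values of $j$. If $n>R^{2/3}$, then $j\lesssim R^{2/3}$, and each $j$ allows $O(1+Y/(R\sqrt j))$ values of $n$. Every value of $|a|^2$ comes from $O(R^\ee)$ vectors, so their number is
\begin{equation}\label{eq:numchords}
O\bigl(R^\ee(\sigma^2/K+R^{2/3})\bigr).
\end{equation}
The $O(R^2/K^2)$ vectors shorter than $R/K$ occur only if $\sigma\asymp R$, so \eqref{eq:numchords} covers them too. The product of \eqref{eq:perchord} and \eqref{eq:numchords} is $O(R^\ee L^2(R^2/K+R^{23/12}))=O(R^{2+\ee}L^{-2})$.
\end{proof}

\subsection{Cyclic Quadrilaterals}

It remains to count cyclic quadrilaterals without exceptional chords. Like Huxley and Konyagin \cite{HK}, we use factorization in the Gaussian integers. Their bound of $O(R^{76/29+\ee})$ for asymmetric cyclic quadrilaterals with circumradius at most $R$ does not suffice here, since we need an exponent below $2$.

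Identify $\R^2$ with $\C$, and describe a quadrilateral by its sides $s_1,\dots,s_4$, which sum to $0$. Its vertices lie on a circle or a line if $s_1\bar s_2s_3\bar s_4$ is real. We say it \emph{fits} if its vertices are distinct and lie on a circle with radius in $[R-1,R+1]$.

\begin{lemma}[Families of Quadrilaterals]\label{lem:family}
Let $e\in\{2,4\}$, and let $s_1,\dots,s_4\colon\R^e\to\C$ be polynomials of degree at most $2$ such that $\sum s_j=0$ and $s_1\bar s_2s_3\bar s_4$ is real. Suppose the quadrilateral with parameter $z$ has diameter at least $4R$ whenever $|z|\ge r$. Let $\Gamma\subseteq\R^e$ be a lattice with $e$ independent vectors in $B(0,r)$, and set $N=r^e/\det\Gamma$. Then $\Gamma$ has $O(N)$ points in $B(0,r)$, and $O(N^{3/4}+R^{-1/12}N)$ points whose quadrilaterals fit. The constants are absolute.
\end{lemma}

\begin{proof}
The covering radius of $\Gamma$ is $O(r)$, so $B(0,2r)$ contains $O(N)$ of its points. Let $v$ be a shortest non-zero vector in $\Gamma$ and $H=2r/|v|$. We have $N\ge1$ and $\det\Gamma\gtrsim|v|^e$, so $H\gtrsim N^{1/4}$. The fitting points lie in $B(0,r)$. Each line with direction $v$ through one of them contains $\gtrsim H$ lattice points of $B(0,2r)$, so there are $O(N/H)$ such lines. It thus suffices to show that each has $J\lesssim1+R^{-1/12}H$ fitting points.

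Parametrize the line as $z+\tau v$, with $z$ fitting. The squared circumradius is $A(\tau)/B(\tau)$, in which $A=|s_1s_2(s_1+s_2)|^2$ and $B=4(\operatorname{Im}\bar s_1s_2)^2$ are polynomials of degree at most $12$. Let $B^*>0$ be the maximum of $B$ on $[H,2H]$. Since the degree is bounded, $B\lesssim B^*$ on $[-H,H]$. So $|A-R^2B|\lesssim RB^*$ at the $J$ fitting integers $\tau$. If $J\ge26$, we can choose $13$ of them with mutual distances $\gtrsim J$, and Lagrange interpolation gives $|A-R^2B|\lesssim(H/J)^{12}RB^*$ on $[H,2H]$. At the point of this interval with $B=B^*$, the circumradius is at least $2R$, so $A-R^2B\ge3R^2B^*$. Hence $J\lesssim R^{-1/12}H$.
\end{proof}

\begin{lemma}[\#Cyclic Quadrilaterals]\label{lem:quad}
There is an absolute constant $C$ such that, up to translation, $O(K^CR^{2-1/15+\ee})$ convex integer quadrilaterals fit and have no exceptional side or diagonal.
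\end{lemma}

\begin{proof}
In this proof, $\lessapprox$ and $\approx$ ignore factors $O(K^{O(1)}R^\ee)$. All sides and diagonals have length $\approx R$.

\smallskip\noindent\emph{Step 1: factorization.}
Let $\mu$ be a greatest common divisor of the sides in $\Z[\mathrm i]$, and write $s_j=\mu n_jt_j$ with $n_j\in\Z$ and $t_j$ of content $1$. Then $1\le|n_j|\le K$. Put $\beta=\gcd(t_1,\bar t_3)$ and $\gamma=\gcd(t_2,\bar t_4)$. The product $(t_1/\beta)(t_3/\bar\beta)$ has content $1$. Indeed, a rational prime dividing it would factor as $\varpi\bar\varpi$, with $\varpi$ dividing both $t_1/\beta$ and $\bar t_3/\beta$. The same holds for $(t_2/\gamma)(t_4/\bar\gamma)$. The two products have a real ratio, so they are equal, after possibly changing the signs of $n_4$ and $t_4$. By unique factorization, there are Gaussian integers $\alpha_j$ with $\gcd(\alpha_1,\alpha_3)=1$ and
\begin{equation}\label{eq:sides}
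s_1=\mu n_1\alpha_1\alpha_2\beta,\quad s_2=\mu n_2\alpha_2\alpha_3\gamma,\quad s_3=\mu n_3\alpha_3\alpha_4\bar\beta,\quad s_4=\mu n_4\alpha_4\alpha_1\bar\gamma .
\end{equation}
By the choice of $\mu$, also $\gcd(\alpha_2,\alpha_4)=1$. Opposite angles sum to $\pi$, so $s_1s_3/(s_2s_4)$ is negative, and so is $n=n_1n_2n_3n_4$. There is therefore no cancellation in the integers
\[
X=n_1n_4|\alpha_1|^2-n_2n_3|\alpha_3|^2,\quad Y=n_1n_3|\beta|^2-n_2n_4|\gamma|^2,\quad Z=n_1n_2|\alpha_2|^2-n_3n_4|\alpha_4|^2 .
\]
By $\sum s_j=0$ and coprimality, the diagonals are $s_1+s_4=\mu\alpha_1\alpha_3\xi$ and $s_1+s_2=\mu\alpha_2\alpha_4\zeta$, with Gaussian integers $\xi,\zeta$ of content at most $K$. Explicitly, $\zeta\alpha_4=n_1\alpha_1\beta+n_2\alpha_3\gamma$ and
\begin{equation}\label{eq:system}
n_1\beta\alpha_2+n_4\bar\gamma\alpha_4=\xi\alpha_3,\qquad n_2\gamma\alpha_2+n_3\bar\beta\alpha_4=-\xi\alpha_1 .
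\end{equation}
Conjugating the second equation and solving for $\beta$ and $\bar\gamma$ gives the equivalent system
\begin{equation}\label{eq:solved}
Z\beta=n_2\bar\alpha_2\alpha_3\,\xi+n_4\alpha_4\bar\alpha_1\,\bar\xi,\qquad Z\gamma=-n_1\bar\alpha_2\alpha_1\,\xi-n_3\alpha_4\bar\alpha_3\,\bar\xi .
\end{equation}
Substituting \eqref{eq:system} and \eqref{eq:solved} into the formula for $\zeta$ yields $\xi\zeta=-Y$ and $Z\zeta=X\bar\xi$. Taking contents in the latter shows that $|X/Z|$ is a ratio of two integers in $[1,K]$.

Comparing the lengths in \eqref{eq:sides} gives $|\beta|\approx|\gamma|$, $|\alpha_1|\approx|\alpha_3|$, and $|\alpha_2|\approx|\alpha_4|$. Since $|X|\approx|Z|$, also $|\alpha_1|\approx|\alpha_2|$. At the cost of a factor $\lessapprox1$, we fix the $n_j$ and powers of two $M,P,S\ge1$ with $|\mu|\asymp M$, $|\alpha_1|\asymp P$, and $|\beta|\asymp S$. With $T=P^2S$, we have $MT\approx R$ and $|\xi|\approx S$.

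\smallskip\noindent\emph{Step 2: families.}
Call a tuple $(\alpha_1,\dots,\alpha_4,\beta,\gamma)$ that occurs for some $\mu$ a \emph{shape}. We group the shapes into families as in Lemma~\ref{lem:family}. Note that for arbitrary complex values of the variables, \eqref{eq:sides} makes $s_1\bar s_2s_3\bar s_4$ real, and \eqref{eq:system} makes the sides sum to $0$.

\emph{Case $S\ge P^{3/2}$.} Set $N_0=S^2/P^2$. A family fixes $\alpha_1,\dots,\alpha_4$. There are $\lessapprox P^6$ families, because $\alpha_1,\alpha_2,\alpha_3$ leave $O(K^2)$ values of $Z$, and hence of $|\alpha_4|^2$. The parameter is $\xi\in\C$, which determines $\beta$ and $\gamma$ by \eqref{eq:solved}. The diagonal $\mu\alpha_1\alpha_3\xi$ shows that we can take $r\approx S$.

Let $\Gamma$ consist of the Gaussian integers $\xi$ for which $\beta$ and $\gamma$ are Gaussian integers, and let $I$ be its index. Substituting $\xi=I$ and $\xi=\mathrm iI$ shows that $Z$ divides $2I$ times each of the four coefficients on the right in \eqref{eq:solved}. Since $\gcd(\alpha_1,\alpha_3)=1$ and $Z$ is real, $Z$ divides $2In\alpha_2$ and $2In\alpha_4$, and therefore $2In$. So $\det\Gamma\gtrapprox P^2$ and $N\lessapprox N_0$. If the parameters of the shapes in the family do not span $\R^2$, then there are at most $2K$ of them, because of the bound on their contents.

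\emph{Case $S<P^{3/2}$.} Set $N_0=P^4/S^2$. A family fixes $\beta,\gamma,\xi$. Since $\xi$ divides $Y\ne0$, there are $\lessapprox S^4$ families. The parameter is $z=(\alpha_2,\alpha_4)\in\C^2$, which determines $\alpha_1$ and $\alpha_3$ by \eqref{eq:system}. The matrix of this system has entries of size $\approx S$ and determinant $Y$ of size $\approx S^2$, so $|(\alpha_1,\alpha_3)|\gtrapprox|z|$. The longest side is thus $\gtrapprox MS|z|^2$, and we can take $r\approx P$.

Let $\Gamma$ consist of the $z\in\Z[\mathrm i]^2$ for which $\alpha_1$ and $\alpha_3$ are Gaussian integers. This is a $\Z[\mathrm i]$-module of rank $2$. If $\iota$ is the determinant of a basis, then $\det\Gamma=|\iota|^2$ and $\iota\,\Z[\mathrm i]^2\subseteq\Gamma$. Hence $\xi$ divides $\iota n_1\beta$ and $\iota n_3\bar\beta$. As $\beta$ has content $1$, $\gcd(\beta,\bar\beta)$ divides $2$, so $\xi$ divides $2n\iota$. Thus $\det\Gamma\gtrapprox S^2$ and $N\lessapprox N_0$. If the parameters of the shapes and their multiples by $\mathrm i$ do not span $\R^4$, then they lie on one complex line. In this case there are at most four of them, because $\gcd(\alpha_2,\alpha_4)=1$.

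\smallskip\noindent\emph{Step 3: counting.}
In both cases $N_0\ge T^{2/7}$, and there are $\lessapprox T^2/N_0$ families. Each family has $\lessapprox1$ shapes or satisfies the hypotheses of Lemma~\ref{lem:family} with $N\lessapprox N_0$. Summing over the families and the $O(M^2)$ values of $\mu$, the number of quadrilaterals is
\[
\lessapprox M^2T^2\bigl(N_0^{-1/4}+R^{-1/12}\bigr)\lessapprox R^2\bigl(T^{-1/14}+R^{-1/12}\bigr).
\]
This proves the claim if $M\le R^{1/15}$. Lemma~\ref{lem:family} also shows that there are $\lessapprox T^2$ shapes. For a fixed shape, the circumradius is $|\mu|$ times a number that is at least $\frac12$. So $|\mu|$ is confined to an interval of length $4$, which leaves $O(M)$ choices for $\mu$. The resulting bound, $MT^2\approx R^2/M$, proves the claim if $M>R^{1/15}$.
\end{proof}

\subsection{The Asymptotic Formula}

\begin{theorem}[Asymptotics for the Planar Integer Lattice]\label{thm:plane}
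There is $\delta>0$ such that
\[
6k-O(k^{1-\delta})\le\chi_k(\Z^2)\le6k-6\qquad\text{for every }k\ge2 .
\]
\end{theorem}

\begin{proof}
Take $L=R^\lambda$, with $0<\lambda\le1/48$ so small that $K^C\le R^{1/30}$ in Lemma~\ref{lem:quad}. A circle in $\Circ_k$ with $m\ge4$ has an exceptional chord or is the circumcircle of a quadrilateral counted in that lemma. By Lemmas~\ref{lem:chords} and~\ref{lem:quad}, there are $O(k^{1-2\delta})$ such circles, for some $\delta>0$. Each has $m^2=O(k^\delta)$, since any circle of radius $O(R)$ contains $O(R^\ee)$ integer points \cite[Lemma 5.1]{E+}. In Lemma~\ref{lem:deficit}, the terms with $m=3$ vanish and the others lie between $0$ and $m^2$. Their sum is therefore non-negative and $O(k^{1-\delta})$.
\end{proof}

\begin{corollary}[\#Digital Discs]\label{cor:discs}
The number of digital $k$-discs is $2k+O(k^{1-\delta})$.
\end{corollary}

\begin{proof}
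Digital $k$-discs correspond to the regions of the order-$k$ Voronoi tessellation of $\T$. Its vertices are the centers of the circles with $p<k<p+m$, that is, of those in $\Circ_k\cup\Circ_{k+1}$. They have degree $m$, as in the proof of Lemma~\ref{lem:deficit}, so Euler's formula gives $\frac12\sum(m-2)$ regions. The circles with $m\ge4$ contribute $O(k^{1-\delta})$. No circle with $m=3$ belongs to both sets, and by Lemma~\ref{lem:deficit} and the previous proof, each set contains $2k+O(k^{1-\delta})$ of them.
\end{proof}

\section{Discussion}\label{sec:7}

The order of growth of $\chi_k$ is now known for all lattices, and its proof uses no arithmetic property of the lattice. Arithmetic enters only for the constant in the plane and for the largest chambers. Our methods leave the following questions open.
\begin{itemize}
\item[1] Does $\chi_k(\Lambda)/k^{d-1}$ converge for every lattice, and does the limit depend only on $d$? Theorem~\ref{thm:plane} establishes the limit for $\Z^2$.
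\item[2] What is the order of the maximum diameter of a chamber for $\Z^2$ and $\Z^3$, and is the logarithm needed for $\Z^4$?
\item[3] Does the distortion of the perimeter converge to $4/\pi$, as asked in \cite[Question 2]{E+}?
\end{itemize}

\end{document}
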